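\documentclass{amsart}
\usepackage{amscd,amssymb}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\tK}{\widetilde K}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\tHC}{\widetilde{HC}}
\newcommand{\oC}{\overline C}
\newcommand{\oY}{\overline Y}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

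\begin{document}

\title{$K$-theory of cones without $cdh$ descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas, Haesemeyer, Walker and Weibel expressed $K_0$ and the negative
$K$-groups of the cone over a smooth projective variety $X$ in
characteristic~$0$ through the groups $H^q(X,\Omega^i_X(t))$. We give a
short proof of their theorem, Adams eigenspaces included. The only
comparison theorem between $K$-theory and cyclic homology that we assume is
Goodwillie's, for nilpotent extensions. In place of $cdh$ descent we use
Serre vanishing and a Morita argument with matrix rings.
\end{abstract}

\maketitle

Fix a field $k$ of characteristic~$0$, a smooth projective variety
$X\subseteq\PP^N_k$ of dimension $d$, and its homogeneous coordinate ring
$R$. The purpose of this note is to give a direct proof of the following
result of Corti\~nas, Haesemeyer, Walker and Weibel \cite{cones}. In it,
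differential forms are relative to $\Q$, and $R^+$ denotes the
seminormalization. The full statement, which identifies the summands as
eigenspaces of the Adams operations, is Theorem \ref{thm:main}.

\begin{thm*}
There are isomorphisms $\Pic(R)\cong R^+/R$ and
\begin{gather*}
K_0(R)\cong\Z\oplus\Pic(R)\oplus
\bigoplus\nolimits_{i=1}^{d}\bigoplus\nolimits_{t\ge1}H^i(X,\Omega^i_X(t)),\\
K_{-m}(R)\cong\bigoplus\nolimits_{i=0}^{d-m}\bigoplus\nolimits_{t\ge1}
H^{m+i}(X,\Omega^i_X(t))\qquad(m>0).
\end{gather*}
Thus the $K$-groups of $R$ vanish below degree $-d$, and for $d>0$ the group
$K_{-d}(R)$ is $\bigoplus_{t\ge1}H^d(X,\cO_X(t))$. The $k$-vector spaces
$K_0(R)/\Z$ and $K_{-m}(R)$ have finite dimension whenever
$\operatorname{tr.deg}(k/\Q)<\infty$.
\end{thm*}

Let $Y$ be the line bundle over $X$ that resolves $\Spec R$, and let $E$ be
the fiber of the Chern character from $K$-theory to negative cyclic
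homology. The main difficulty is to show that $E$ of $\Spec R$, relative to
the vertex, agrees with $E$ of $Y$, relative to the zero section. Our
observation is that these relative terms are unaffected by changing finitely
many graded pieces, including the piece of degree~$0$. We may therefore
replace the algebra $\bigoplus_{t\ge0}\cO_X(t)$ defining $Y$ by
\[
\cO_{\PP^N}\oplus\cO_X(r)\oplus\cO_X(r+1)\oplus\cdots,\qquad r\gg0.
\]
By Serre vanishing, Beilinson's bundle $\cO\oplus\cdots\oplus\cO(N)$ remains
a tilting bundle over this algebra. Its endomorphism ring is, in large
degrees, a matrix ring over $R$, and a form of Morita invariance finishes
the argument.

The proof in \cite{cones} uses the $cdh$ descent theorems of \cite{chsw},
which rest on resolution of singularities, Thomason's blow-up formula and
Corti\~nas' excision theorem \cite{kabi}. It also uses the results of
\cite{vorst} and \cite{nk} on $cdh$-fibrant Hochschild homology, and those
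of \cite{chern} on Adams operations. Popa and Shen \cite{PS} extended the
formulas to singular complex $X$, starting from the main technical result of
\cite{cones}; see also \cite{BPS}. The shortest route to the descent
statement that we know of in the literature is that of Land and Tamme
\cite[Appendix~A]{LT}. It avoids resolution of singularities by combining
their theorem on pullbacks of ring spectra with the derived blow-ups of
Kerz, Strunk and Tamme \cite{KST}. One could also start from pro-$cdh$
descent \cite{Morrow,KST}. None of these results is used below.

Our Theorem \ref{thm:tails} and Proposition \ref{prop:descent} are special
cases of theorems in \cite{kabi}, \cite{chsw} and \cite{LT}. The
contribution of this note is to deduce both from one short lemma about
idempotents. The $2\times2$ matrix ring in Section \ref{sec:graded} was
suggested by the lax pullback of \cite{LT}. Pulling a tilting bundle back
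along an affine map is a familiar device from the theory of noncommutative
resolutions. The plan of comparing with cyclic homology on $Y$, and the
calculation with forms in Lemma \ref{lem:HCY}, come from \cite{cones}.

Section \ref{sec:graded} treats graded algebras in general. Section
\ref{sec:cones} applies it to the cone and computes the groups $K_{-m}(R)$
for $m\ge0$. Section \ref{sec:adams} identifies the eigenspaces, by means of
the splitting principle on the projective cone.

\smallskip
{\it Notations:} Algebras are associative unital $\Q$-algebras, not
necessarily commutative, and gradings are indexed by $t\ge0$. Hochschild
homology $HH$ and the cyclic theories $HC$, $HN$ (negative) and $HP$
(periodic) are taken over $\Q$. We regard chain complexes as spectra, and
fibers are homotopy fibers. For a functor $F$ and a graded algebra $A$, we
write $\tF(A)$ for the fiber of $F(A)\to F(A_0)$, and $\tF_n(A)$ for its
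$n$th homotopy group.

\section{Infinitesimal $K$-theory of graded algebras}\label{sec:graded}

Let $K_\Q$ be rationalized nonconnective $K$-theory. Like $HH$ and $HN$, it
is a functor on small dg categories over $\Q$, evaluated on a ring or scheme
through the category $\Perf$ of perfect complexes. The Chern character
$K_\Q\to HN$ is a natural transformation lifting the Dennis trace
$\tr:K_\Q\to HH$. Its fiber $E$ is known as infinitesimal $K$-theory. We
shall use two classical theorems; see \cite[\S3]{LT} for this formulation.

\begin{itemize}
\item[(L)] {\it Localization} \cite{TT,Keller,Schlichting}. The functors
$K_\Q$, $HH$ and $HN$, and hence $E$, are invariant under Morita equivalence
and take Verdier quotient sequences
$\mathcal C\to\mathcal D\to\mathcal D/\mathcal C$ to fibration sequences.
Consequently, on noetherian schemes, they satisfy the Zariski
Mayer--Vietoris property and the projective bundle formula.
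\item[(G)] {\it Goodwillie's theorem} \cite{Goodwillie}. Let $A\to B$ be a
map of dg $\Q$-algebras with no homology in negative degrees. If
$H_0(A)\to H_0(B)$ is onto with nilpotent kernel, then $E(A)\to E(B)$ is an
equivalence.
\end{itemize}

The main result of this section says that $\tE(A)$ depends only on the tail
of $A$.

\begin{thm}\label{thm:tails}
If a map $f:A\to B$ of graded algebras is bijective in all large degrees,
then $\tE(A)\to\tE(B)$ is an equivalence.
\end{thm}

It will follow from a version of Morita invariance in which finitely many
degrees are ignored.

\begin{lem}\label{lem:morita}
Let $A$ be a graded algebra, and $e\in A_0$ an idempotent such that $AeA$
contains $A_t$ for all large $t$. Then $-\otimes_{eAe}eA$ induces an
equivalence $\tE(eAe)\to\tE(A)$.
\end{lem}

\begin{proof}
The functor identifies $\Perf(eAe)$ with the thick subcategory of $\Perf(A)$
generated by the projective module $eA$. The quotient category is generated
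by the image of $A$, so it is Morita equivalent to the dg algebra $Q$ of
endomorphisms of that image. As a complex, $Q$ is the cone of the
multiplication map
\[
\mu:Ae\otimes^{\mathbf L}_{eAe}eA\longrightarrow A.
\]
Indeed, the source of $\mu$ lies in the localizing subcategory generated by
$eA$, and $\Hom_A(eA,\mu)$ is a quasi-isomorphism, so this cone is the
localization of $A$ away from $eA$ (see \cite{Neeman}). Thus $Q$ has no
homology in negative degrees, and $H_0(Q)=A/AeA$. By (G) we have
$E(Q)\simeq E(A/AeA)$, so by (L)
\[
E(eAe)\to E(A)\to E(A/AeA)
\]
is a fibration sequence. It is natural in $(A,e)$. Comparing it with the
sequence for $(A_0,e)$, we may replace $E$ by $\tE$. Finally, the
positive-degree part of $A/AeA$ is nilpotent by hypothesis, so
$\tE(A/AeA)\simeq0$ by (G).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Choose $r\ge1$ such that $f$ identifies $I=A_{\ge r}$ with $B_{\ge r}$.
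Since $I$ is an ideal of both algebras, matrix multiplication makes
\[
M=\begin{pmatrix}A&I\\B&B\end{pmatrix}
\]
a graded algebra, and $f$ induces a map $M\to M_2(B)$. The quotients of $M$
by the ideals generated by $e_{11}$ and by $e_{22}$ are $B/I$ and $A/I$,
respectively. The corresponding quotients of $M_2(B)$ are zero. Hence Lemma
\ref{lem:morita} applies to all four horizontal maps in the commutative
diagram
\[
\begin{CD}
\tE(A)@>{e_{11}}>>\tE(M)@<{e_{22}}<<\tE(B)\\
@V{f}VV @VVV @|\\
\tE(B)@>{e_{11}}>>\tE(M_2(B))@<{e_{22}}<<\tE(B).
\end{CD}
\]
So the middle vertical map is an equivalence, and then so is the left one.
\end{proof}

\section{The affine cone}\label{sec:cones}

We return to the variety $X\subseteq\PP=\PP^N_k$ and its homogeneous
coordinate ring $R$. We have $K_0(R)=\Z\oplus\tK_0(R)$, and
$K_{-m}(R)=\tK_{-m}(R)$ for $m>0$. The grading makes $\tK_n(R)$ a summand of
$NK_n(R)$, which is a $\Q$-vector space because $R$ is a $\Q$-algebra
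\cite{W81}. Thus nothing is lost by working with $K_\Q$. Write
$K_n^{(j)}(R)$ for the subspace of $\tK_n(R)$ on which each Adams operation
$\psi^\ell$ acts as $\ell^j$. For $m,i\ge0$, put
\[
V_m^i=\begin{cases}
\bigoplus_{t\ge1}H^0(X,\cO_X(t))/R_t&\text{if }m=i=0,\\[2pt]
\bigoplus_{t\ge1}H^{m+i}(X,\Omega^i_X(t))&\text{otherwise.}
\end{cases}
\]
Since $V^i_m=0$ for $m+i>d$, the theorem of the introduction is contained in
the following one, which is \cite[Theorem 2.1]{cones}.

\begin{thm}\label{thm:main}
For every $m\ge0$ we have
\[
\tK_{-m}(R)=\bigoplus\nolimits_{i\ge0}K_{-m}^{(i+1)}(R),\qquad
K_{-m}^{(i+1)}(R)\cong V^i_m.
\]
Moreover, $\Pic(R)\cong K_0^{(1)}(R)\cong V^0_0=R^+/R$. If
$\operatorname{tr.deg}(k/\Q)<\infty$, then the $k$-vector space
$\tK_{-m}(R)\cong\bigoplus_iV^i_m$ has finite dimension.
\end{thm}

We first dispose of the assertions that do not involve $K$-theory. By
Serre's theorems we may fix an integer $r>N$ such that
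\begin{equation}\label{eq:serre}
H^0(X,\cO_X(t))=R_t\quad\text{and}\quad H^q(X,\cO_X(t))=0
\qquad(t\ge r-N,\ q>0).
\end{equation}
If $\operatorname{tr.deg}(k/\Q)<\infty$ then the sheaves $\Omega^i_X$ are
coherent, so the same theorems show that every $V^i_m$ has finite dimension.

The ring $R^+$ is the smallest subring of the total quotient ring that
contains $R$, and contains $b$ whenever it contains $b^2$ and $b^3$. We claim
that it equals $R^\#=k\oplus\bigoplus_{t\ge1}H^0(X,\cO_X(t))$. Descending
induction on $t$, starting from \eqref{eq:serre}, gives
$R^\#_t\subseteq R^+$. Conversely, suppose that $b^2,b^3\in R^\#$. Then $b$
lies in the normal ring $\bigoplus_{t\ge0}H^0(X,\cO_X(t))$. Its constant
term has square and cube in $k$, hence lies in $k$, and so $b\in R^\#$. This
proves the claim, and with it $V^0_0=R^+/R$.

The remaining assertions will be proved in Corollary \ref{cor:groups} and
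Section \ref{sec:adams}.

Let $\cA$ be a quasi-coherent sheaf of commutative graded $\cO_\PP$-algebras
of finite type, and $Z=\Spec_\PP\cA$. We write $\tF(Z)$ for the fiber of
$F(Z)\to F(\Spec_\PP\cA_0)$. If $U$ runs over the intersections of one or
more of the $N+1$ standard affine charts of $\PP$, then the Mayer--Vietoris
property gives
\begin{equation}\label{eq:cech}
\tF(Z)\simeq\holim_U\tF(\cA(U)).
\end{equation}
The basic example is the line bundle
$Y=\Spec_\PP\bigoplus_{t\ge0}\cO_X(t)$ over $X$, with its natural map to
$\Spec R$.

\begin{prop}\label{prop:descent}
The map $\tE(R)\to\tE(Y)$ is an equivalence.
\end{prop}

\begin{proof}
Put $\cA=\cO_\PP\oplus\bigoplus_{t\ge r}\cO_X(t)$, and let $p:Z\to\PP$ be
its relative spectrum. By \eqref{eq:serre}, the ring of functions on $Z$ is
$R'=k\oplus R_{\ge r}$. The evident map
$\cA\to\bigoplus_{t\ge0}\cO_X(t)$ gives a commutative square
\[
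\begin{CD}
\tE(R')@>>>\tE(Z)\\
@VVV @VVV\\
\tE(R)@>>>\tE(Y).
\end{CD}
\]
Both vertical maps are equivalences, by Theorem \ref{thm:tails} and
\eqref{eq:cech}. It remains to treat the top map.

The bundle $T=\cO\oplus\cO(1)\oplus\cdots\oplus\cO(N)$ generates the
quasi-coherent derived category of $\PP$ \cite{Beilinson}. Since $p$ is
affine, $p_*$ detects zero objects, so $p^*T$ generates that of $Z$. For
$0\le i,j\le N$ we have
\[
\Ext^q_Z(p^*\cO(j),p^*\cO(i))=H^q(\PP,\cO(i-j))\oplus
\bigoplus\nolimits_{t\ge r}H^q(X,\cO_X(t+i-j)),
\]
which vanishes for $q>0$ because $|i-j|\le N$ and \eqref{eq:serre} holds.
A perfect generator identifies the category of perfect complexes with that
of perfect modules over its derived endomorphism algebra \cite[\S3.1]{BvdB}.
Hence $\Perf(Z)\simeq\Perf(\Lambda)$ for the ordinary graded algebra
$\Lambda=\End(p^*T)$. Likewise $\Perf(\PP)\simeq\Perf(\Lambda_0)$, as
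$\Lambda_0=\End(T)$. Restriction to $\PP\subseteq Z$ sends $p^*T$ to $T$ and
induces the projection $\Lambda\to\Lambda_0$, so
$\tE(Z)\simeq\tE(\Lambda)$.

Let $e\in\Lambda_0$ be the projection onto the summand $\cO_Z$ of $p^*T$.
Then $e\Lambda e=R'$, and pullback along $Z\to\Spec R'$ corresponds to
$-\otimes_{e\Lambda e}e\Lambda$. For $t\ge r$, the space $\Lambda_t$
consists of all matrices with $(i,j)$ entry in $R_{t+i-j}$. As $R$ is
generated in degree~$1$, for $t\ge2r$ we have
\[
R_{t+i-j}=R_{t-r+i}\cdot R_{r-j}.
\]
The two factors are the $(i,0)$ entry of $\Lambda_{t-r}$ and the $(0,j)$
entry of $\Lambda_r$. Thus $\Lambda_t=\Lambda_{t-r}\,e\,\Lambda_r$, and
Lemma \ref{lem:morita} shows that $\tE(R')\to\tE(\Lambda)$ is an
equivalence.
\end{proof}

To exploit this we need three standard properties of the cyclic homology of
a commutative algebra $A$.
\begin{itemize}
\item[(a)] The complexes $HH(A)$ and $HC(A)$ are naturally direct sums of
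Hodge components, indexed by $i\ge0$. Connes' operator $B$ raises the index
by one, and the shuffle product adds indices \cite[\S\S4.5--4.6]{Loday}.
\item[(b)] If $A$ is smooth over $k$, then $HC^{(i)}_n(A)$ is $0$ for $n<i$,
is $\Omega^i_A/d\Omega^{i-1}_A$ for $n=i$, and is $H^{2i-n}_{dR}(A/\Q)$ for
$n>i$. This is \cite[4.6.10]{Loday}, since $A$ is a filtered colimit of
smooth $\Q$-algebras.
\item[(c)] If $A$ is graded, the periodicity operator $S$ is null-homotopic
on the complexes $\widetilde{HN}(A)$ and $\widetilde{HP}(A)$, by a homotopy
natural in $A$. Indeed, the Cartan homotopy formula \cite[\S4.1]{Loday} is
an explicit null-homotopy of $L_\delta S$ for any derivation $\delta$. For
the Euler derivation, $L_\delta$ is multiplication by $t$ in degree $t$, and
so is invertible on these complexes. As $S$ is invertible on $HP$, it
follows that $\widetilde{HP}(A)\simeq0$.
\end{itemize}

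Write $D_F$ for the fiber of $\tF(R)\to\tF(Y)$, and $D_K$ when $F=K_\Q$. For
every $n$ there are isomorphisms
\begin{equation}\label{eq:chain}
\tK_n(R)\xleftarrow{\ \cong\ }\pi_nD_K\xrightarrow{\ \cong\ }\pi_nD_{HN}
\xleftarrow[B]{\ \cong\ }\pi_{n-1}D_{HC}.
\end{equation}
The first holds because $K(Y)\simeq K(X)$, by Quillen's homotopy invariance
for a vector bundle over a regular scheme. The second is Proposition
\ref{prop:descent}. The third comes from the fibration sequence
$\Sigma HC\to HN\to HP$, since $D_{HP}\simeq0$ by (c) and \eqref{eq:cech}.

\begin{lem}\label{lem:HCY}
For all $n$ and all $i\ge0$, we have
$\tHC{}^{(i)}_n(Y)\cong\bigoplus_{t\ge1}H^{i-n}(X,\Omega^i_X(t))$.
\end{lem}

\begin{proof}
Over each $U$ in \eqref{eq:cech}, the coordinate ring of $Y$ is a polynomial
ring $A[x]$, where $X\cap U=\Spec A$ and $x$ has degree~$1$. For $t\ge1$,
the formula $d(x^t\omega)=tx^{t-1}dx\wedge\omega+x^td\omega$ shows that $d$
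is injective on $x^t\Omega^*_A$ and that
\[
(\Omega^i_{A[x]})_t=x^t\Omega^i_A\oplus d(x^t\Omega^{i-1}_A).
\]
So the de Rham complex of $A[x]$ is exact in degree $t$, and the natural map
\[
\Gamma(X\cap U,\Omega^i_X(t))=A[x]_t\otimes_A\Omega^i_A\longrightarrow
\bigl(\Omega^i_{A[x]}/d\Omega^{i-1}_{A[x]}\bigr)_t
\]
is bijective. By (b), the complex $\tHC{}^{(i)}(A[x])$ has a single homology
group, namely $\bigoplus_{t\ge1}\Gamma(X\cap U,\Omega^i_X(t))$ in
homological degree $i$. This identification does not depend on the choice of
$x$, and is natural in $U$. Hence \eqref{eq:cech} identifies
$\tHC{}^{(i)}(Y)$ with the \v{C}ech complex of the quasi-coherent sheaf
$\bigoplus_{t\ge1}\Omega^i_X(t)$, shifted by $i$.
\end{proof}

\begin{cor}\label{cor:groups}
For $m\ge0$, the $i$th Hodge component of $\pi_{-m-1}D_{HC}$ is $V^i_m$.
Hence \eqref{eq:chain} gives $\tK_{-m}(R)\cong\bigoplus_{i\ge0}V^i_m$.
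\end{cor}

\begin{proof}
The exact sequence
\[
\tHC_{-m}(R)\to\tHC_{-m}(Y)\to\pi_{-m-1}D_{HC}\to\tHC_{-m-1}(R)
\]
respects Hodge components. Its last term is zero, and so is its first if
$m>0$. If $m=0$, the first map is the inclusion of $\bigoplus_{t\ge1}R_t$ in
the component $\bigoplus_{t\ge1}H^0(X,\cO_X(t))$ of index~$0$. Now apply
Lemma \ref{lem:HCY}.
\end{proof}

\section{Adams operations and the projective cone}\label{sec:adams}

It remains to show that $\psi^\ell$ acts on the summand $V^i_m$ as
$\ell^{i+1}$, and to identify $\Pic(R)$. We do this by embedding
$\tK_{-m}(R)$ in the Hochschild homology of the projective cone. In this way
we need Adams operations only on $K$-groups, and not on spectra.

By (a) and Zariski descent, the Hochschild complex of a scheme has a natural
Hodge decomposition \cite{W97}. Let $\psi^\ell$ act on its $i$th component
as $\ell^i$. The next lemma is an easy case of \cite[Theorem 7.1]{chern},
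and we prove it by the usual splitting argument.

\begin{lem}\label{lem:trace}
If $W$ is quasi-projective over $k$ and $n\le0$, then the Dennis trace
$\tr:K_n(W)_\Q\to HH_n(W)$ commutes with $\psi^\ell$ for all $\ell\ge1$.
\end{lem}

\begin{proof}
Let $n=0$. Pullback to a flag bundle is injective on $HH_0$, by the
projective bundle formula, so it suffices to show that
$\tr(L^\ell)=\psi^\ell\tr(L)$ for a line bundle $L$. Being a ratio of two
globally generated line bundles, $L$ is pulled back from some
$P=\PP^a_\Q\times\PP^b_\Q$, so we may check this on $P$. Let $\varphi:P\to P$
raise all coordinates to the $\ell$th power. Then $\varphi^*L=L^\ell$. Also
$\varphi^*=\psi^\ell$ on $HH_0(P)$, since the $i$th Hodge component
$H^i(P,\Omega^i_P)$ is spanned by the monomials of degree $i$ in the two
hyperplane classes. The claim now follows from the naturality of $\tr$.

For $n<0$ we use descending induction. Let $u$ be the coordinate on
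$\mathbb G_m$. The product with $u$ embeds $K_n(W)$ in
$K_{n+1}(W\times\mathbb G_m)$, and the operations in negative degrees are
determined by the rule
$\psi^\ell(\alpha\cdot u)=\ell\,\psi^\ell(\alpha)\cdot u$. The product with
$du/u$ embeds $HH_n(W)$ in $HH_{n+1}(W\times\mathbb G_m)$ by the K\"unneth
formula, and obeys the same rule by (a). As the Dennis trace is
multiplicative, $\tr(\alpha\cdot u)=\tr(\alpha)\cdot du/u$. So the assertion
for $n+1$ implies that for $n$.
\end{proof}

Let $\oC=\Proj R[s]$, with $\deg s=1$, be the projective closure of
$\Spec R$, and let $v$ be its vertex. The map $Y\to\Spec R$ extends to the
$\PP^1$-bundle $\oY=Y\cup X_\infty$ over $X$. The extension $\oY\to\oC$
contracts the zero section $X$ to $v$, and identifies $\oY\setminus X$ with
$\oC\setminus v$.

\begin{lem}\label{lem:projective}
For $F=K_\Q$ or $HH$, restriction to $\Spec R$ and $Y$ identifies $\pi_nD_F$
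with the kernel $G_F$ of $F_n(\oC)\to F_n(\oY)\oplus F_n(v)$.
\end{lem}

\begin{proof}
Write $F(\oC,v)$ and $F(\oY,X)$ for the fibers of restriction to $v$ and to
the zero section. Both subschemes are retracts, so the homotopy groups of
these fibers are the kernels of restriction. Compare the open covers
\[
\oC=\Spec R\cup(\oC\setminus v),\qquad\oY=Y\cup(\oY\setminus X).
\]
They have the same second member and the same intersection. By
Mayer--Vietoris, restriction is therefore an equivalence from the fiber of
$\rho:F(\oC,v)\to F(\oY,X)$ to $D_F$. It now suffices to show that $\rho$
is onto on all homotopy groups.

The section $X_\infty\cong X$ is a Cartier divisor on both $\oC$ and $\oY$,
disjoint from $v$ and from the zero section. Pushing forward from it gives a
map $F(X)\to F(\oC,v)$. Its composite with $\rho$ is pullback to $\oY$
followed by multiplication by $1-[\cO(-X_\infty)]$. By the projective bundle
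formula, this composite is an equivalence $F(X)\to F(\oY,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=-m\le0$. Lemma \ref{lem:projective} gives a commutative square
\[
\begin{CD}
G_{K_\Q}@>{\tr}>>G_{HH}\\
@V{\cong}VV @VV{\cong}V\\
\tK_n(R)=\pi_nD_K@>{\tr}>>\pi_nD_{HH}.
\end{CD}
\]
The groups in the top row are kernels of pullback maps, so they are stable
under $\psi^\ell$, and the top map commutes with $\psi^\ell$ by Lemma
\ref{lem:trace}. The left map commutes with $\psi^\ell$ because it is
restriction from $\oC$ to $\Spec R$. The right map does because it is
induced by pullback maps of Hochschild complexes. Hence the bottom map
commutes with $\psi^\ell$.

The bottom map is also injective. Indeed, $\pi_nD_K\cong\pi_nD_{HN}$, and
the kernel of $\pi_nD_{HN}\to\pi_nD_{HH}$ is the image of $S$. By
\eqref{eq:cech}, $D_{HN}$ is the total complex of $\widetilde{HN}$ applied
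to a finite diagram of graded algebras, so the natural homotopy in (c) shows
that $S=0$ on $\pi_*D_{HN}$.

Under \eqref{eq:chain}, the bottom map becomes
$B:\pi_{n-1}D_{HC}\to\pi_nD_{HH}$. By (a) and Corollary \ref{cor:groups}, it
carries $V^i_m$ into the Hodge component of index $i+1$. Therefore
$\psi^\ell=\ell^{i+1}$ on $V^i_m$, and the decomposition in Corollary
\ref{cor:groups} is the eigenspace decomposition.

Finally, consider the surjection $\det:\tK_0(R)\to\Pic(R)$. Since
$\det(\psi^2\alpha)=\det(\alpha)^2$, it kills the image of $\psi^2-2$, which
is $\bigoplus_{i\ge1}K_0^{(i+1)}(R)$. So $K_0^{(1)}(R)\to\Pic(R)$ is onto.
It is also injective, because for any commutative ring the determinant
identifies the weight one part of $K_0\otimes\Q$ with $\Pic\otimes\Q$
\cite[II.4]{Kbook}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beilinson} A. Beilinson, \emph{Coherent sheaves on $\PP^n$ and
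problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978),
214--216.

\bibitem{BvdB} A. Bondal and M. Van den Bergh, \emph{Generators and
representability of functors in commutative and noncommutative geometry},
Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem{BPS} A. Burke, M. Popa and W. Shen, \emph{Negative $K$-theory and
Hodge theory}, arXiv:2607.12672.

\bibitem{kabi} G. Corti\~nas, \emph{The obstruction to excision in
$K$-theory and in cyclic homology}, Invent. Math. \textbf{164} (2006),
143--173.

\bibitem{chsw} G. Corti\~nas, C. Haesemeyer, M. Schlichting and C. Weibel,
\emph{Cyclic homology, cdh-cohomology and negative $K$-theory}, Ann. of
Math. \textbf{167} (2008), 549--573.

\bibitem{nk} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel,
\emph{Bass' $NK$ groups and cdh-fibrant Hochschild homology}, Invent. Math.
\textbf{181} (2010), 421--448.

\bibitem{cones} G. Corti\~nas, C. Haesemeyer, M. E. Walker and C. Weibel,
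\emph{$K$-theory of cones of smooth varieties}, J. Algebraic Geom.
\textbf{22} (2013), 13--34; arXiv:0905.4642.

\bibitem{vorst} G. Corti\~nas, C. Haesemeyer and C. Weibel,
\emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of
Vorst}, J. Amer. Math. Soc. \textbf{21} (2008), 547--561.

\bibitem{chern} G. Corti\~nas, C. Haesemeyer and C. Weibel,
\emph{Infinitesimal cohomology and the Chern character to negative cyclic
homology}, Math. Ann. \textbf{344} (2009), 891--922.

\bibitem{Goodwillie} T. Goodwillie, \emph{Relative algebraic $K$-theory and
cyclic homology}, Ann. of Math. \textbf{124} (1986), 347--402.

\bibitem{Keller} B. Keller, \emph{On the cyclic homology of exact
categories}, J. Pure Appl. Algebra \textbf{136} (1999), 1--56.

\bibitem{KST} M. Kerz, F. Strunk and G. Tamme, \emph{Algebraic $K$-theory
and descent for blow-ups}, Invent. Math. \textbf{211} (2018), 523--577.

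\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks},
Ann. of Math. \textbf{190} (2019), 877--930.

\bibitem{Loday} J.-L. Loday, \emph{Cyclic homology}, Grundlehren Math.
Wiss. 301, Springer, 1992.

\bibitem{Morrow} M. Morrow, \emph{Pro cdh-descent for cyclic homology and
$K$-theory}, J. Inst. Math. Jussieu \textbf{15} (2016), 539--567.

\bibitem{Neeman} A. Neeman, \emph{The connection between the $K$-theory
localization theorem of Thomason, Trobaugh and Yao and the smashing
subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{25} (1992), 547--566.

\bibitem{PS} M. Popa and W. Shen, \emph{Du Bois complexes of cones over
singular varieties, local cohomological dimension, and $K$-groups},
arXiv:2406.03593.

\bibitem{Schlichting} M. Schlichting, \emph{Negative $K$-theory of derived
categories}, Math. Z. \textbf{253} (2006), 97--134.

\bibitem{TT} R. Thomason and T. Trobaugh, \emph{Higher algebraic $K$-theory
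of schemes and of derived categories}, The Grothendieck Festschrift III,
Birkh\"auser, 1990, 247--435.

\bibitem{W81} C. Weibel, \emph{Mayer--Vietoris sequences and module
structures on $NK_*$}, Lecture Notes in Math. 854, Springer, 1981, 466--493.

\bibitem{W97} C. Weibel, \emph{The Hodge filtration and cyclic homology},
$K$-Theory \textbf{12} (1997), 145--164.

\bibitem{Kbook} C. Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145,
Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
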